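# Anderson localization under quasi-periodic driving with logarithmic spatial decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgain and Wang proved that Anderson localization at large disorder survives a small time quasi-periodic perturbation that decays exponentially in space. We show that decay like a power of 1/log|x| suffices, for both their Schrödinger and wave operators, and at every disorder in dimension one. For the Schrödinger equation we prove dynamical localization for every frequency in an explicit Diophantine class, uniformly in time and phase. At large disorder the drive may have arbitrary amplitude. With no spatial decay at all, localization persists for doubly exponentially long times.

## 1. Results

### Setting

Fix d, ν ≥ 1 and τ > ν−1, and put D = d+ν. Lattices carry the sup norm. An *L-cube* in ℤ^k is a translate of [−L,L]^k. Subscripts denote restrictions of operators, and χ_r is the projection onto {|x| ≤ r}.

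Let H = εΔ+V on ℓ²(ℤ^d), where Δ is the adjacency operator and 0 < ε ≤ 1. The values v_x of V are i.i.d. with a bounded density g supported in [−1,1]. We assume that for every cube B ⊂ ℤ^d and all x,y ∈ B,

$$\mathbb E\,\Gamma_B(x,y)\le C_0e^{-\mu_0|x-y|},\qquad \Gamma_B(x,y):=\sup_{|f|\le1}|f(H_B)(x,y)|. \tag{Loc}$$

This holds for every d when ε is small, with C₀ and μ₀ > 0 independent of ε [A, AW]. It holds for every ε when d = 1 [KS, AW].

Put

$$\kappa=6000D(10D+\tau),\qquad c=\frac1{3\kappa}.$$

These exponents are not optimized. The drive is a non-random self-adjoint family W(θ) = Σ_m W_m e^{im·θ}, θ ∈ 𝕋^ν, such that for some ρ > 0

$$|W_m(x,y)|\le \frac{\delta}{(\log(e+|x|))^{\kappa}}\;e^{-\rho(|x-y|+|m|)}. \tag{1}$$

Write points of ℤ^D as z = (x,n), and let W act on ℓ²(ℤ^D) with matrix W_{n−m}(x,y). The quasi-energy operators are

$$K^{(p)}=(n\cdot\omega)^p+H+W,\qquad p=1,2.$$

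These are the Schrödinger operator (2.2) and the wave operator (6.2) of [BW]. Let U(t,θ) be the propagator of i∂_tψ = (H+W(θ+ωt))ψ, with U(0,θ) = 1. Finally, let

$$\Omega_\gamma=\{\omega\in[0,1]^\nu:\ |n\cdot\omega|\ge\gamma|n|^{-\tau}\text{ for all }n\ne0\}.$$

Its complement in [0,1]^ν has measure O(γ).

### Previous results

For ν = 1, Soffer and Wang [SW] proved localization at large disorder for spatially localized drives. Ducatez and Huveneers [DH] treated drives without spatial decay, again for ν = 1 and large disorder.

For ν ≥ 2, the best result I know is that of Bourgain and Wang [BW]. They assume that ε is small and that W = Σ_k w_k(x) cos θ_k with |w_k(x)| ≤ Cδe^{−b|x|}. They remark that sufficiently fast polynomial decay would also work. Given η > 0, a bounded energy interval and small δ, they obtain pure point spectrum in that interval for V in a set of probability 1−η and ω in a V-dependent set of measure 1−η.

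The nonlinear works [BW2, LW] construct particular quasi-periodic solutions. The time-dependent potentials arising there also decay exponentially in space.

### New results

**Theorem 1.** Assume (Loc). There is δ₀ > 0, depending only on d, ν, τ, ρ, ‖g‖_∞, C₀ and μ₀, with the following property. Suppose (1) holds with 0 < δ ≤ δ₀, and let γ ≥ δ^c. Then there is an event 𝒢, independent of ω, with ℙ(𝒢) ≥ 1−exp(−δ^{−c}), such that:

**(a)** For every V ∈ 𝒢 and almost every ω ∈ Ω_γ, the spectrum of K^{(1)} is pure point on ℝ, and that of K^{(2)} is pure point on [−δ^{−c},δ^{−c}]. The corresponding eigenfunctions decay exponentially in (x,n).

**(b)** For every ω ∈ Ω_γ and every r ≥ 1/δ,

$$\mathbb E\Big[1_{\mathcal G}\sup_{t\in\mathbb R,\ \theta\in\mathbb T^\nu}\big\|(1-\chi_r)\,U(t,\theta)\,\chi_{r^c}\big\|\Big]\le e^{-r^c}.$$

By (b), almost surely on 𝒢, all position moments of a finitely supported initial state are bounded uniformly in t and θ.

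**Theorem 2 (no decay).** Assume (Loc) and fix γ > 0. Suppose only that |W_m(x,y)| ≤ δe^{−ρ(|x−y|+|m|)}, with δ sufficiently small. Then for every ω ∈ Ω_γ and 1 ≤ r ≤ δ^{−1/2},

$$\mathbb E\sup_{\theta,\ |t|\le\exp(\exp(\delta^{-c}))}\big\|(1-\chi_r)\,U(t,\theta)\,\chi_{r^c}\big\|\le Ce^{-r^c},$$

where C is independent of δ, r and ω.

**Theorem 3 (arbitrary amplitude).** Fix any a, γ > 0. Let W be multiplication by real functions w(x,θ) = Σ_{m≠0} w_m(x)e^{im·θ} such that, for nearest neighbours x and y,

$$|w_m(x)|\le ae^{-\rho|m|},\qquad |w_m(x)-w_m(y)|\le a(\log(e+|x|))^{-\kappa}e^{-\rho|m|}.$$

For all sufficiently small ε, the conclusions of Theorem 1 about K^{(1)} and U hold with δ = √ε.

Theorem 1(a) contains both localization theorems of [BW]. I do not prove all-time localization for general non-decaying drives, or pure point spectrum for every Diophantine frequency.

### Method

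We use multiscale analysis [FS, DK], with sublinear counting of resonances and Cartan estimates as in [BGS, BW, B]. As in [BB], resonances are counted through resolvent norms alone.

Two further ingredients give the improvement. Lemma 3 starts the induction at any scale L, with stretched exponential probability, from a perturbation that is only polynomially small in L. At distance R from the origin we can therefore restart at a scale that is a power of log R. Section 5 uses convexity of sums of eigenvalues to show that time averages of spatial projections converge in norm. This gives dynamical localization without excluding any further frequencies.

## 2. Preliminaries

Constants C depend only on the parameters listed in Theorem 1. Set

$$\beta=40D+4\tau,\quad L_0=\lfloor\delta^{-1/\beta}\rfloor,\quad \mu_1=\tfrac12\min(\mu_0,\rho),\quad \mu_*=\tfrac12\mu_1,\quad\Omega=\Omega_\gamma.$$

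Throughout, L ≥ L₀ and L₀ is sufficiently large. In particular γ ≥ 1/L₀.

Fix p and write K = K^{(p)}. The final event is the intersection of the events for p = 1 and p = 2. For use in Theorem 3, when p = 1 we allow W to depend on ω ∈ Ω, provided (1) holds uniformly and

$$\|W^\omega-W^{\omega'}\|\le|\omega-\omega'|. \tag{2}$$

For an L-cube B ⊂ ℤ^d and s ∈ ℝ, let K_B(s) be the restriction of (n·ω+s)^p+H+W to B×[−L,L]^ν. Put G_B(s) = (K_B(s)−E)^{−1}, with norm ∞ if the inverse does not exist. Translating the box by n ∈ ℤ^ν replaces s by s+n·ω.

**Definition.** For a given V, the L-cube B is *μ-tame* if the following hold for all ω ∈ Ω and |E| ≤ L₀.

- **(T1)** Whenever ‖G_B(s)‖ ≤ e^{√L}, we have |G_B(s)(z,w)| ≤ exp(L^{3/4}−μ|z−w|) for all z,w.
- **(T2)** For all q ≥ L^{1/4}, mes{s : ‖G_B(s)‖ > e^q} ≤ exp(−q/L^{1/8}).

We use two elementary facts.

*Wegner estimate.* If A is H_B or K_B(s), and N is its dimension, then

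$$\mathbb P\{\operatorname{dist}(E,\sigma(A))\le\eta\}\le CN^2\eta. \tag{3}$$

Indeed, the eigenvalue counting function lies in [0,N] and is monotone in each v_x. Shifting one v_x by η therefore changes its expectation by at most ‖g‖_∞Nη. Shifting E is the same as shifting all the v_x.

*Nets.* If |s| ≥ (ν+2)L, then |(n·ω+s)^p−E| ≥ L for all |n| ≤ L. All resolvents on subsets of B×[−L,L]^ν then have norm at most 1, with or without W. On the remaining bounded set of parameters (ω,E,s), the matrices are CL²-Lipschitz. So for 0 < ζ < 1 they are approximated within ζ by their values on a non-random *ζ-net* of at most L^Cζ^{−ν−2} parameters.

### A coupling lemma

Let Λ be an L-cube in ℤ^k with k ≤ D, and let 𝔥 be a finite-dimensional Hilbert space. Let A be self-adjoint on ℓ²(Λ;𝔥), with blocks ‖A(z,w)‖ ≤ C₁e^{−ρ|z−w|} for z ≠ w. Fix μ ∈ [μ_*,ρ], h > 0, and an integer ℓ ≥ 0 with (4ℓ+1)^k ≤ L^{1/10}.

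For z ∈ Λ choose an ℓ-cube Q(z) ⊂ Λ containing all points of Λ within distance ℓ of z. Call z *regular* if every u satisfies

$$\|u(z)\|\le h\max_{|w-z|\le2\ell}\|(Au)(w)\|+\frac1{4|\Lambda|}\max_we^{-\mu|z-w|}\|u(w)\|. \tag{4}$$

Let S ⊂ Λ contain all the non-regular points.

**Lemma 1.**

(a) Suppose Q = Q(z) satisfies ‖A_Q^{−1}‖ ≤ h/|Λ| and ‖A_Q^{−1}(z,w)‖ ≤ e^{a−μ'|z−w|} for w ∈ Q. If μ ≤ μ' ≤ ρ and (μ'−μ)ℓ ≥ a+log(4C₁|Λ|³), then z is regular.

(b) A unit eigenvector u with eigenvalue |λ| ≤ (4h|Λ|)^{−1} satisfies ‖1_S u‖² ≥ 1/2. If 𝔥 = ℂ, there are at most 2|S| such eigenvalues, with multiplicity.

(c) If |S| ≤ L^{1/10} and ‖A^{−1}‖ ≤ e^{√L}, then ‖A^{−1}(z,y)‖ ≤ exp(L^{3/4}−μ|z−y|) for all z,y.

*Proof.* (a) We have

$$u(z)=\sum_{w\in Q}A_Q^{-1}(z,w)\Big[(Au)(w)-\sum_{w'\notin Q}A(w,w')u(w')\Big].$$

Each of the at most |Λ|² terms of the double sum is bounded by C₁e^{a−μ'|z−w'|}‖u(w')‖, and |z−w'| > ℓ. This gives (4).

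(b) By (4), ‖u(z)‖ ≤ 1/(2|Λ|) off S. For the count, sum ‖1_S u‖² over orthonormal eigenvectors.

(c) Let u = A^{−1}f, where f is a unit vector supported at y. Let S' be the union of S and the points within 2ℓ of y, so |S'| ≤ 2L^{1/10}. By (4), the function w ↦ e^{−μ|z−w|}‖u(w)‖ cannot attain its maximum outside S'. Hence

$$\|u(z)\|\le\max_{\sigma\in S'}e^{-\mu|z-\sigma|}\|u(\sigma)\|. \tag{5}$$

Put r = L^{3/5}. Split S' into clusters by joining points at distance at most 3r. For a cluster X let m(X) = max_X‖u‖.

Suppose y ∉ X, and let χ be the indicator of the r-neighbourhood of X. Then Aχu = [A,χ]u, so

$$m(X)\le e^{\sqrt L}C_1|\Lambda|^2\max_{\chi(w)\ne\chi(w')}e^{-\mu|w-w'|}\|u(w')\|.$$

Insert (5) for u(w'). The length |w−w'|+|w'−σ| exceeds r if σ ∈ X. It is at least dist(X,X')−r if σ lies in another cluster X'. The prefactor is at most e^{μr}/2. Thus, if m(X) > 0, some X' ≠ X satisfies

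$$m(X)\le e^{-\mu(\operatorname{dist}(X,X')-2r)}m(X')<m(X').$$

Iterating gives a chain of distinct clusters that ends at the cluster of y, where m ≤ e^{√L}. The diameters of all clusters sum to at most 3r|S'|. Therefore

$$\|u(\sigma)\|\le\exp\big(\sqrt L+5\mu r|S'|-\mu|\sigma-y|\big),\qquad\sigma\in S'.$$

Since r|S'| ≤ 2L^{7/10}, (5) finishes the proof. ∎

### A Cartan lemma

The following is a version of the matrix Cartan estimate [B, Ch. 14].

**Lemma 2.** Fix an L-cube B, ω ∈ Ω and |E| ≤ L₀. Let 0 < η' ≤ η ≤ 1/4 and M ≥ 1 satisfy Y := M log(3/η') ≤ L^{1/10}. Suppose that:

1. for each real s, A(s) = K_B(s)−E has at most M eigenvalues in [−η,η];
2. mes{s : ‖G_B(s)‖ > 1/η'} < η/L².

Then the estimate (T2) holds for this ω and E.

*Proof.* We use Cartan's estimate [Le, §11.3] in the following form. Let f be holomorphic with |f| ≤ e^Y on |s−s₀| ≤ 20r, and suppose |f(s₁)| ≥ e^{−Y} for some s₁ with |s₁−s₀| ≤ r. Then

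$$\operatorname{mes}\{s\in[s_0-r,s_0+r]:|f(s)|<e^{-T}\}\le Cre^{-T/(2Y)}.$$

Take r = η/L² and a real s₀ with |s₀| ≤ (ν+2)L. Let Π be the spectral projection of A(s₀) on [−η,η], and put Ã(s) = A(s)+Π. A Neumann series gives ‖Ã(s)^{−1}‖ ≤ 2/η on the disc |s−s₀| ≤ 20r.

On the range of Π define F = Π−ΠÃ^{−1}Π. It is invertible exactly when A is, and

$$F^{-1}=\Pi+\Pi A^{-1}\Pi,\qquad A^{-1}=\tilde A^{-1}+\tilde A^{-1}\Pi F^{-1}\Pi\tilde A^{-1}.$$

Let f = det F, with f = 1 if Π = 0. Since ‖F‖ ≤ 3/η, we have |f| ≤ e^Y. Hypothesis 2 and the first identity give a real s₁ with |s₁−s₀| ≤ r and |f(s₁)| ≥ e^{−Y}.

By the second identity, |f(s)| ≥ e^{−T} with T ≥ 0 implies ‖A(s)^{−1}‖ ≤ e^{3Y+T}. Take T = q−3Y and cover |s| ≤ (ν+2)L by CL/r intervals. The total measure is at most CLe^{−q/(2Y)} ≤ exp(−q/L^{1/8}). ∎

## 3. Multiscale analysis

**Lemma 3 (starting at any scale).** Let B be an L-cube on which

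$$|W_m(x,y)|\le L^{-\beta}e^{-\rho(|x-y|+|m|)}.$$

Outside an event of probability at most exp(−L^{1/20}), B is μ₁-tame.

*Proof.* Write e_n = (n·ω+s)^p−E and ℓ = ⌈(5D+5)μ₁^{−1} log L⌉. The restriction of W to B×ℤ^ν has norm at most CL^{−β}.

*Step 1: there are few bad sites.* Call an ℓ-cube b ⊂ B *good* at (ω,E,s) if

$$\Gamma_b(x,y)\le L^{d+2}e^{-2\mu_1|x-y|}\quad(x,y\in b),\qquad \|(H_b+e_n)^{-1}\|\le L^{D+2}\quad(|n|\le L).$$

By (Loc), Markov's inequality and (3), this fails at a fixed parameter with probability at most C|b|²L^{−d−2} ≤ L^{−d−3/2}. The same is true with L^{D+2} replaced by L^{D+2}/2.

Let J = ⌈L^{1/20}⌉ and use an L^{−D−2}-net. Disjoint cubes are independent. So, outside an event of probability

$$L^C\big((2L+1)^dL^{-d-3/2}\big)^J\le e^{-L^{1/20}},$$

no parameter has J disjoint bad cubes. We work outside this event. Every bad cube meets a member of a maximal disjoint family of bad cubes. Hence, for every parameter, the set S = {x ∈ B : Q(x) is bad} satisfies

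$$|S|\le J(6\ell+1)^d\le L^{1/15}.$$

*Step 2: decay in x.* View A = K_B(s)−E as a block matrix over B, with 𝔥 = ℓ²([−L,L]^ν). Let b be good. Without W, the blocks of A_b^{−1} are bounded by L^{D+d+4}e^{−2μ₁|x−y|}. Adding W changes the inverse in norm by at most CL^{2D+4−β} ≤ e^{−4μ₁ℓ}. Thus

$$\|A_b^{-1}\|\le2L^{D+2},\qquad\|A_b^{-1}(x,y)\|\le L^{2D+4}e^{-2\mu_1|x-y|}.$$

By Lemma 1(a), every x ∉ S is regular with μ = μ₁ and h = L^{2D+2}. If ‖A^{−1}‖ ≤ e^{√L}, Lemma 1(c) gives

$$|A^{-1}((x,n),(y,m))|\le\exp(L^{3/4}-\mu_1|x-y|). \tag{6}$$

*Step 3: there are few resonant eigenvalues.* Let (λ_α,φ_α) be orthonormal eigenpairs of H_B, and put η = L^{−3D−2−2τ} ≤ (4h|B|)^{−1}. As in Step 2, points outside S are regular for each scalar operator H_B+e_n. By Lemma 1(b), if |λ_α+e_n| ≤ η for some |n| ≤ L, then ‖1_Sφ_α‖² ≥ 1/2. At most 2|S| indices α have this property.

For each α, the set {t : |λ_α+t^p−E| ≤ η} consists of at most two intervals, each of length at most 3√η < γ(2L)^{−τ}. Since ω ∈ Ω, each interval contains at most one point n·ω+s with |n| ≤ L. Therefore

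$$\#\{(\alpha,n):|n|\le L,\ |\lambda_\alpha+e_n|\le\eta\}\le4L^{1/15}. \tag{7}$$

*Step 4: decay in n.* Now view A as a block matrix over [−L,L]^ν, with 𝔥 = ℓ²(B). If n does not occur in (7), then

$$\|u(n)\|\le\eta^{-1}\|(Au)(n)\|+C\eta^{-1}L^{-\beta}\sum_me^{-\rho|n-m|}\|u(m)\|.$$

So n is regular with ℓ = 0 and h = 1/η. Lemma 1(c) gives (6) with |n−m| in place of |x−y|. Because we use the sup norm, the two bounds together give (T1).

*Step 5: the measure estimate.* By (7) and the min-max principle, A has at most 4L^{1/15} eigenvalues in [−η/2,η/2]. If ‖A^{−1}‖ > L^β, then |λ_α+e_n| ≤ CL^{−β} for some (α,n). This confines s to a set of measure at most CL^{D−β/2} < η/(2L²). Lemma 2, with thresholds η/2 and L^{−β}, gives (T2). ∎

**Lemma 4 (inductive step).** Let ℓ ≥ L₀, L = ℓ^{50D}, and let B be an L-cube. Let μ' ≤ μ₁ and μ = μ'−2ℓ^{−1/4} ≥ μ_*. Outside an event of probability at most exp(−ℓ^{1/20}), the following holds: if all ℓ-cubes in B are μ'-tame, then B is μ-tame.

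*Proof.* Put ζ = exp(−ℓ^{1/4}) and Λ = B×[−L,L]^ν. Call an ℓ-cube b ⊂ B *resonant* if ‖G_b(s+n·ω)‖ > 1/ζ for some |n| ≤ L−ℓ. Use (3), independence and a ζ-net. Outside an event of probability

$$L^C\zeta^{-\nu-2}(L^C\zeta)^{\nu+3}\le e^{-\ell^{1/20}},$$

no parameter has ν+3 disjoint resonant cubes. Then each parameter has at most Cℓ^d resonant cubes in all.

For fixed b, the boundary points of the open set {s : ‖G_b(s)‖ > 1/ζ} are zeros of the monic polynomials det(K_b(s)−E±ζ). So this set has at most Cℓ^D components. By (T2), each has length at most exp(−ℓ^{1/8}) < γ(2L)^{−τ}. Hence b is resonant through at most Cℓ^D values of n.

Let S be the set of z ∈ Λ for which the resolvent on Q(z) has norm greater than 1/ζ. We have shown that

$$|S|\le C\ell^{d+2D}\le\ell^{3D}\le L^{1/10}.$$

By (T1) at scale ℓ and Lemma 1(a), points outside S are regular with rate μ and h = |Λ|/ζ. Lemma 1(c) gives (T1) at scale L.

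By Lemma 1(b), K_B(s)−E has at most M = 2ℓ^{3D} eigenvalues in [−η,η], where η = exp(−2ℓ^{1/4}).

By (T2) at scale ℓ, all ℓ-cubes in Λ have resolvent norm at most e^{√ℓ}, except for s in a set of measure at most |Λ|exp(−ℓ^{3/8}) < η/L². For the other s, every point is regular with h = |Λ|e^{√ℓ}. Lemma 1(b) with S empty then gives ‖G_B(s)‖ ≤ e^ℓ. Lemma 2 with η' = e^{−ℓ} proves (T2) at scale L. ∎

Define L_{k+1} = L_k^{50D} and R_k = exp(L_k^{1/30}).

**Proposition 5.** There is an event 𝒢 of probability at least 1−exp(−L₀^{1/25}) on which, for every k ≥ 0, every L_k-cube in {|x| ≤ R_k} is μ_*-tame.

*Proof.* We prove tameness by induction on k, with rate μ₁−2Σ_{j<k}L_j^{−1/4} ≥ μ_*. For k = 0, Lemma 3 applies because δ ≤ L₀^{−β}.

Let k ≥ 1. If the cube lies in {|x| ≤ R_{k−1}}, apply Lemma 4. Otherwise all its points satisfy |x| ≥ R_{k−1}−2L_k ≥ √R_{k−1}. Since κ = 30·50D·β, on such a cube

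$$\delta(\log(e+|x|))^{-\kappa}\le\delta\,2^\kappa L_{k-1}^{-\kappa/30}\le L_k^{-\beta},$$

and Lemma 3 applies. The exceptional events have total probability at most

$$2\sum_k(2R_k+1)^de^{-L_k^{1/20}}\le e^{-L_0^{1/25}}.\qquad∎$$

## 4. Pure point spectrum: proof of Theorem 1(a)

At scale L = L_k put

$$\Lambda_z=z+[-L,L]^D,\qquad\eta=e^{-\sqrt L},\qquad N_k=L_k^{4D}.$$

A *double resonance* consists of a point z with N_k ≤ |z| ≤ 4N_{k+1} and an eigenvalue λ of K_{Λ₀}, with |λ| ≤ L₀, such that dist(λ,σ(K_{Λ_z})) < 2η.

### Double resonances are rare

We claim that the set of (V,ω) ∈ 𝒢×Ω with a double resonance at scale L has product measure at most 1/L. Write z = (x,n), and let B be the L-cube centred at x.

**Case |x| > 2L.** The two operators are independent. By (3), these z contribute at most L^Cη.

In the remaining cases |x| ≤ 2L, so |n| ≥ N_k. Fix V ∈ 𝒢, B and an index i, and consider the n with |n_i| = |n|. Freeze all coordinates of ω except t = ω_i.

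**Case |x| ≤ 2L, p = 1.** The eigenvalues of K_{Λ_z} are λ'+n·ω, with λ' ∈ σ(K_B(0)). By (2), the ordered eigenvalues λ and λ' are (L+1)-Lipschitz in t on the relevant section of Ω. The map t ↦ λ'+n·ω−λ therefore expands distances by at least |n|−2L−2 ≥ 1. Each pair of eigenvalues excludes measure at most 4η. The total contribution is at most L^Cη.

**Case |x| ≤ 2L, p = 2.** We use an elementary form of the steep-line argument of [BG]. Here W is independent of ω, so

$$\Phi(t,s)=\prod_\pm\det\big(K_B(s)\otimes1-1\otimes K_{\Lambda_0}\pm2\eta\big)$$

is a real polynomial, monic in s, of degree N ≤ CL^{2D}.

For ω ∈ Ω and λ as above, the open set {s : dist(λ,σ(K_B(s))) < 2η} lies in I₀ = [−(ν+2)L,(ν+2)L]. By (T2) its measure is at most ζ = exp(−L^{1/3}). Its boundary points are zeros of Φ(t,·). So a double resonance puts n·ω within ζ of a zero of Φ(t,·) in I₀.

Outside finitely many t, the distinct real zeros are locally analytic functions s_j(t). For each slope a, all but finitely many lines of that slope meet {Φ = 0} in at most N points. The change of variables formula gives, for any interval I,

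$$\int_0^1\sum_j|s_j'(t)-a|\;1_I\big(s_j(t)-at\big)\,dt\le N|I|. \tag{8}$$

First take a = 0 and I = I₀. The set 𝒯 of t at which some zero in I₀ has |s_j'| ≥ N_k/2 has measure at most CNL/N_k. This set does not depend on n.

Next take a = n_i, and let I be the closed ζ-neighbourhood of Σ_{l≠i}n_lω_l. Outside 𝒯, zeros in I₀ satisfy |s_j'−n_i| ≥ 1. So each n excludes a further set of measure at most 2Nζ.

Sum over n, i and B, and integrate over the frozen coordinates. The result is at most

$$CL^{d+2D+1-4D}+L^C\zeta\le CL^{-2}.$$

This proves the claim. By Borel–Cantelli and Fubini, we may remove a null set from 𝒢 so that, for every V ∈ 𝒢 and almost every ω ∈ Ω, only finitely many scales have a double resonance. Fix such V and ω.

### Decay of generalized eigenfunctions

We use Shnol's theorem: for spectrally almost every E there is a solution ψ ≠ 0 of Kψ = Eψ with |ψ(z)| ≤ C_ψ(1+|z|)^D. The usual proof applies to K. One differentiates the spectral measures m_{zw} with respect to Σ_z(1+|z|)^{−2D}m_{zz} and takes a nonzero column.

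Let |E| ≤ L₀−1 and let ψ be such a solution. If dist(E,σ(K_{Λ_z})) ≥ η and the spatial base of Λ_z is tame, then (T1) gives, for y ∈ Λ_z,

$$|\psi(y)|\le C|\Lambda_z|\,e^{L^{3/4}}\sum_{w\notin\Lambda_z}e^{-\mu_*|y-w|}|\psi(w)|. \tag{9}$$

Take z = 0 and a fixed y with ψ(y) ≠ 0. The right side of (9) tends to zero as k → ∞. Hence dist(E,σ(K_{Λ₀})) < η for all large k.

There are no double resonances at large scales. So (9) applies with y = z whenever N_k ≤ |z| ≤ 4N_{k+1}, and yields

$$|\psi(z)|\le\tfrac12\sup_we^{-\mu_*|z-w|/2}|\psi(w)|.$$

Let 2N_k ≤ |y| ≤ 2N_{k+1}. The function z ↦ e^{−μ_*|z−y|/2}|ψ(z)| attains a positive maximum, and the last inequality shows that it cannot do so in the annulus N_k ≤ |z| ≤ 4N_{k+1}. A maximizer therefore satisfies |z−y| ≥ |y|/2. The polynomial bound on ψ now gives

$$|\psi(y)|\le C'_\psi e^{-\mu_*|y|/5}.$$

Thus spectrally almost every E with |E| ≤ L₀−1 is an eigenvalue, and all eigenfunctions in this range decay exponentially. Note that L₀−1 ≥ δ^{−c}.

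For p = 1, translation by n conjugates K to K+n·ω. Every real number lies within 1 of some n·ω, so the conclusion extends to ℝ. ∎

## 5. Dynamical localization: proof of Theorem 1(b)

Let p = 1 and fix any ω ∈ Ω. In the θ-representation,

$$(e^{-itK}u)(\theta)=U(t,\theta-\omega t)\,u(\theta-\omega t).$$

Since U is norm continuous in θ,

$$\|(1-\chi_r)e^{-itK}\chi_{r'}\|=\sup_\theta\|(1-\chi_r)U(t,\theta)\chi_{r'}\|. \tag{10}$$

Write 𝐞_z for the standard basis vectors. If X commutes with translations in n, Young's inequality gives

$$\|X\chi_r\|\le\sum_{|x|\le r}\|X\mathbf e_{(x,0)}\|_{\ell^1}. \tag{11}$$

Put T_k = exp(L_k^{1/3}) and ξ_k = exp(−√L_k/5).

**Lemma 6 (finite times).** Let V ∈ 𝒢, L = L_k and |t| ≤ T_k. Let z = (x,n) with |x| ≤ 3L, and let Λ ⊂ ℤ^D be an L-cube whose centre is within L/2 of z. Then

$$\|(e^{-itK}-e^{-itK_\Lambda})\mathbf e_z\|\le\xi_k,\qquad\sum_{|w-z|>L/4}|e^{-itK}(w,z)|\le\xi_k.$$

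*Proof.* Put y = exp(−√L/4). For w ∈ Λ with |w−z| > L/4, let G(E) = (K_Λ−E)^{−1}(w,z).

Since p = 1, the energy can be absorbed into s, so (T1) applies at all real E. It gives |G(E)| ≤ y⁴ when dist(E,σ(K_Λ)) ≥ y⁴. Over the remaining real E, the bound |G| ≤ 1/dist(E,σ(K_Λ)) shows that the integral of |G|^{1/2} is at most 4|Λ|y².

The subharmonic function |G|^{1/2} is dominated in each half-plane by its Poisson integral. To justify this, shift the real line by ±ih, where the function is bounded, and let h ↓ 0 by dominated convergence. The Poisson kernel at height y is at most 1/(πy), so

$$|G(E\pm iy)|^{1/2}\le y^2+\frac{4|\Lambda|y^2}{\pi y}\le3|\Lambda|y.$$

Integrate e^{−itE}G(E) around a rectangle of half-height y and length O(L), whose vertical sides are at distance at least 1 from the spectrum. Since |t|y ≤ 1, we get

$$|e^{-itK_\Lambda}(w,z)|\le C(L|\Lambda|^2y^2+y)\le Cy.$$

Points within L/4 of z are at distance at least L/4 from the complement of Λ. Hence ‖1_{Λ^c}K e^{−itK_Λ}𝐞_z‖ ≤ L^Cy. Duhamel's formula bounds the first expression in the lemma by T_kL^Cy ≤ ξ_k.

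It follows that the ℓ² norm of e^{−itK}𝐞_z on {|w−z| > L/4} is at most T_kL^Cy. The Dyson series about the diagonal part of K gives

$$|e^{-itK}(w,z)|\le e^{C|t|-\rho|z-w|/2}.$$

For large C', the points with |w−z| > C'T_k therefore contribute at most e^{−T_k} to the ℓ¹ sum. By Cauchy–Schwarz, the others contribute at most L^CT_k^{1+D/2}y. The total is at most ξ_k. ∎

**Lemma 7 (avoided crossings).** Let A be a Hermitian N×N matrix and Π an orthogonal projection. Let (λ_i,φ_i) be orthonormal eigenpairs of A+vΠ. Then

$$\int_{\mathbb R}\ \sum_{\lambda_i\ne\lambda_j}\frac{|\langle\varphi_i,\Pi\varphi_j\rangle|^2}{|\lambda_i-\lambda_j|}\,dv\le N^2.$$

*Proof.* Order the eigenvalues decreasingly. By Ky Fan's principle, S_k(v) = λ₁+…+λ_k is the maximum of tr P(A+vΠ) over projections P of rank k. So S_k is convex, with slopes in [0,k].

On the open set O_k where λ_k > λ_{k+1}, S_k is analytic. Second-order perturbation theory gives

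$$S_k''=2\sum_{i\le k<j}\frac{|\langle\varphi_i,\Pi\varphi_j\rangle|^2}{\lambda_i-\lambda_j}.$$

Every pair of unequal eigenvalues is separated by such a gap. So the integrand is at most Σ_k 1_{O_k}S_k''. By convexity, the integral of S_k'' over O_k is at most k. ∎

We now construct a conserved quantity by time averaging, as is done in the physics literature [CKVA]. Write

$$\langle F\rangle_T=\frac1T\int_0^Te^{itK}Fe^{-itK}\,dt,$$

and let ⟨F⟩_T^Λ be the same average for K_Λ.

Let Π_x be the projection onto {x}×ℤ^ν, and let T' ≥ T. In an eigenbasis of K_Λ, the (i,j) entry of ⟨Π_x⟩_{T'}^Λ−⟨Π_x⟩_T^Λ vanishes if λ_i = λ_j. Otherwise its squared modulus is at most

$$\frac{8\,|\langle\varphi_i,\Pi_x\varphi_j\rangle|^2}{T\,|\lambda_i-\lambda_j|}.$$

Lemma 7, applied in the variable v_x, gives

$$\mathbb E\,\big\|\langle\Pi_x\rangle^\Lambda_{T'}-\langle\Pi_x\rangle^\Lambda_T\big\|_{HS}^2\le\frac{8\|g\|_\infty|\Lambda|^2}{T}. \tag{12}$$

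Fix j ≥ 0 and put ℓ = L_j and F = χ_{2ℓ}. For k > j let X_k = ⟨F⟩_{T_k}−⟨F⟩_{T_{k−1}}. We claim that

$$\mathbb E\big[1_{\mathcal G}\|X_k\|\big]\le L_k^C\,T_{k-1}^{-1/2}. \tag{13}$$

To prove this, let V ∈ 𝒢, L = L_k and Λ = [−L,L]^D. Let Y(t) be e^{itK}F with all entries at distance greater than L/4 from the diagonal deleted. By Lemma 6 and (11),

$$\|Y(t)-e^{itK}F\|\le L^C\xi_k\qquad(|t|\le T_k).$$

Define X' like X_k, but with Y(t)Y(t)* in place of e^{itK}Fe^{−itK}. Then ‖X_k−X'‖ ≤ L^Cξ_k.

The operator X' commutes with translations in n. Its entries vanish unless |z−w| ≤ L/2 and both spatial coordinates are at most L/2 in norm. Applying (11) to X' gives

$$\|X_k\|\le L^C\Big(\max_{|z|,|w|\le L/2}|X_k(w,z)|+\xi_k\Big).$$

For these z and w, Lemma 6 lets us replace K by K_Λ in ⟨e^{−itK}𝐞_w, Fe^{−itK}𝐞_z⟩ with error at most 2ξ_k. Now write F = Σ_{|x|≤2ℓ}Π_x and use (12). This proves (13).

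Consequently Ξ = Σ_{k>j}‖X_k‖ satisfies

$$\mathbb E[1_{\mathcal G}\,\Xi]\le\tfrac14e^{-\ell^{1/4}}.$$

Almost surely on 𝒢, the averages ⟨F⟩_{T_k} therefore converge in norm to an operator F_∞ with ‖F_∞−⟨F⟩_{T_j}‖ ≤ Ξ. Conjugation by e^{itK} changes ⟨F⟩_T by at most 2|t|/T, so F_∞ commutes with e^{−itK}.

Lemma 6 at scale ℓ and (11) give

$$\|(1-\chi_{3\ell})\langle F\rangle_{T_j}\|+\|(1-\langle F\rangle_{T_j})\chi_\ell\|\le C\ell^d\xi_j.$$

For every real t,

$$(1-\chi_{3\ell})e^{-itK}\chi_\ell=(1-\chi_{3\ell})F_\infty e^{-itK}\chi_\ell+(1-\chi_{3\ell})e^{-itK}(1-F_\infty)\chi_\ell.$$

The norm of the right side is at most 2Ξ+Cℓ^dξ_j. Hence

$$\mathbb E\Big[1_{\mathcal G}\sup_t\|(1-\chi_{3L_j})e^{-itK}\chi_{L_j}\|\Big]\le e^{-L_j^{1/4}}.$$

Given r ≥ 1/δ, choose j with 3L_j ≤ r < 3L_{j+1}. Then L_j^{1/4} ≥ (r/3)^{1/(200D)} ≥ r^c, and (10) completes the proof. ∎

## 6. Proofs of Theorems 2 and 3

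**Proof of Theorem 2.** By enlarging C, we may assume that r is so large that 1/r ≤ δ₀ and r^{−c} ≤ γ. Put

$$R=\exp(\delta^{-1/(2\kappa)})-e,\qquad W^R=\chi_RW\chi_R.$$

Since δ(log(e+R))^κ = √δ ≤ 1/r, the drive W^R satisfies (1) with 1/r in place of δ. Let U^R be its propagator and 𝒢 its event from Theorem 1. The complement of 𝒢 has probability at most e^{−r^c}.

We have ‖(W−W^R)χ_{R/2}‖ ≤ Ce^{−ρR/4}. For |t| ≤ T := exp(exp(δ^{−c})), Duhamel's formula gives

$$\|(U-U^R)(t,\theta)\chi_{r^c}\|\le CT\Big(e^{-\rho R/4}+\sup_{t',\theta'}\|(1-\chi_{R/2})U^R(t',\theta')\chi_{r^c}\|\Big).$$

Apply Theorem 1(b) at radius R/2 ≥ r. The expectation of the right side on 𝒢 is at most CT(e^{−ρR/4}+e^{−(R/2)^c}). Because c < 1/(2κ), this is at most e^{−1/δ} ≤ e^{−r^c} for small δ.

Theorem 1(b) at radius r bounds the contribution of U^R on 𝒢 by e^{−r^c}. Adding the three contributions proves the theorem. ∎

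**Proof of Theorem 3.** For ω ∈ Ω_γ define the real functions

$$\phi_x(\theta)=\sum_{m\ne0}\frac{w_m(x)}{i\,m\cdot\omega}\,e^{im\cdot\theta},$$

so that ω·∂_θφ_x = w(x,θ). In the θ-representation,

$$e^{i\phi}K^{(1)}e^{-i\phi}=-i\omega\cdot\partial_\theta+H+W',\qquad W'(x,y)=\varepsilon\big(e^{i(\phi_x-\phi_y)}-1\big)\Delta(x,y).$$

Use the Banach algebra norm ‖f‖ = Σ_m|f_m|e^{ρ|m|/2}, and let constants depend also on a and γ. The Diophantine condition gives

$$\|\phi_x\|\le C,\qquad\|\phi_x-\phi_y\|\le C(\log(e+|x|))^{-\kappa}\quad\text{for neighbours }x,y.$$

Moreover φ_x is C-Lipschitz in ω ∈ Ω_γ, because

$$\Big|\frac1{m\cdot\omega}-\frac1{m\cdot\omega'}\Big|\le\nu\gamma^{-2}|m|^{2\tau+1}|\omega-\omega'|.$$

For small ε, the drive W' therefore satisfies (2), and satisfies (1) with ρ/2 in place of ρ and δ = √ε. The constants in (Loc), and hence δ₀, are uniform for small ε. So the case p = 1 of Theorem 1, which was proved under (2), applies to W'.

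The functions e^{±iφ_x} are uniformly bounded in the algebra, so conjugating back preserves exponential decay of eigenfunctions. The two propagators differ by unitary multiplication operators, which commute with every χ_r. This gives both conclusions. ∎

## References

- [A] M. Aizenman, *Localization at weak disorder: some elementary bounds*, Rev. Math. Phys. 6 (1994).
- [AW] M. Aizenman, S. Warzel, *Random Operators*, Grad. Stud. Math. 168, AMS, 2015.
- [BB] M. Berti, P. Bolle, *Quasi-periodic solutions with Sobolev regularity of NLS on 𝕋^d with a multiplicative potential*, J. Eur. Math. Soc. 15 (2013).
- [B] J. Bourgain, *Green's Function Estimates for Lattice Schrödinger Operators and Applications*, Ann. of Math. Stud. 158, 2005.
- [BG] J. Bourgain, M. Goldstein, *On nonperturbative localization with quasi-periodic potential*, Ann. of Math. 152 (2000).
- [BGS] J. Bourgain, M. Goldstein, W. Schlag, *Anderson localization for Schrödinger operators on ℤ² with quasi-periodic potential*, Acta Math. 188 (2002).
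- [BW] J. Bourgain, W.-M. Wang, *Anderson localization for time quasi-periodic random Schrödinger and wave equations*, Comm. Math. Phys. 248 (2004); arXiv:math/0210336.
- [BW2] J. Bourgain, W.-M. Wang, *Quasi-periodic solutions of nonlinear random Schrödinger equations*, J. Eur. Math. Soc. 10 (2008).
- [CKVA] A. Chandran, I. Kim, G. Vidal, D. Abanin, *Constructing local integrals of motion in the many-body localized phase*, Phys. Rev. B 91 (2015).
- [DH] R. Ducatez, F. Huveneers, *Anderson localisation for periodically driven systems*, arXiv:1607.07353.
- [DK] H. von Dreifus, A. Klein, *A new proof of localization in the Anderson tight binding model*, Comm. Math. Phys. 124 (1989).
- [FS] J. Fröhlich, T. Spencer, *Absence of diffusion in the Anderson tight binding model for large disorder or low energy*, Comm. Math. Phys. 88 (1983).
- [KS] H. Kunz, B. Souillard, *Sur le spectre des opérateurs aux différences finies aléatoires*, Comm. Math. Phys. 78 (1980).
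- [Le] B. Ya. Levin, *Lectures on Entire Functions*, AMS, 1996.
- [LW] W. Liu, W.-M. Wang, *Nonlinear Anderson localized states at arbitrary disorder*, arXiv:2201.00173.
- [SW] A. Soffer, W.-M. Wang, *Anderson localization for time periodic random Schrödinger operators*, arXiv:math/0209091.
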